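# A Single Sharp Transition for Directed Surfaces in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In directed percolation depinning, an interface is stopped by directed surfaces of impurities. We prove that in every dimension these surfaces appear at exactly the impurity density $p_c$ at which a flat interface becomes pinned. Below $p_c$ the interface has positive velocity, and pieces of surface are exponentially unlikely in their area. The correlation length diverges as $p\downarrow p_c$. If the critical roughness exponent is positive, as simulations find in three dimensions, the density of surfaces vanishes continuously. The cellular automaton introduced to locate the surfaces has the same threshold, but in three or more dimensions it keeps a positive density of sites that lie on no surface.

---

A driven interface in a disordered medium either comes to rest or advances forever. In directed percolation depinning (DPD) models [1] it comes to rest on a *directed surface*, an unbroken sheet of impurities with bounded slope. In dimension $d=2$ these sheets are paths of directed percolation, and the transition is understood rigorously [2,3]. For $d\ge3$ there is no such mapping.

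Barabási, Grinstein and Muñoz (BGM) [4] proposed a static description for all $d$. Its order parameter is the density of directed surfaces, which they measured with a cellular automaton (CA). Their scaling theory presumes that this density becomes positive at the depinning threshold and that the correlation lengths diverge there. In $d=3$ their density data could not separate a first-order jump from a small exponent $\beta$, and they argued for continuity on indirect numerical grounds.

The same surfaces were later studied as Lipschitz percolation. Dirr *et al.* [5] showed that there is a nontrivial threshold $p_c$ for the existence of a surface in a half-space, and Grimmett and Holroyd [6] proved that above $p_c$ the lowest such surface has exponential height tails. Tilted half-spaces were treated in [7]. These results allow an intermediate phase below $p_c$, in which surfaces exist but fit in no half-space, or in which the interface creeps with zero velocity. Bodineau and Teixeira [8] excluded creep for a related model in $d=2$, and conjectured that their criterion for positive velocity holds up to the threshold in other models too. A similar question about coinciding thresholds was left open for the orthant model [9]. The recent proofs of continuity for ordinary percolation [10] concern undirected clusters and do not cover surfaces.

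In this paper we exclude the intermediate phase for all $d$ and prove that the correlation length diverges. We then show that a jump in the density is incompatible with a positive roughness exponent. To our knowledge these results are new for $d\ge3$. We do not prove that the roughness exponent is positive, so the continuity result is conditional.

***Paths, automata and directed surfaces—*** Put $n=d-1\ge1$. Write sites as $v=(x,z)\in\mathbb Z^n\times\mathbb Z$, with $\hat z=(0,1)$. Let $|\cdot|$ be the maximum norm, $\Lambda_L=\{x:|x|\le L\}$ and $Q_L=\Lambda_L\times[-L,L]$. Each site is independently occupied with probability $p\in(0,1)$, and is otherwise empty. A directed surface is a function $h:\mathbb Z^n\to\mathbb Z$ that changes by at most 1 between nearest neighbors, with every site $(x,h(x))$ occupied. Let $\rho(p)$ be the probability that the origin lies on one.

From $(x,z)$ the fluid may always move to $(x,z-1)$, or to $(y,z-1)$ for a nearest neighbor $y$ of $x$. It may move to $(x,z+1)$ if that site is empty. In the dynamics, every available move from every wet site is made at each time step. Write $u\to v$ if a path of moves leads from $u$ to $v$.

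Path events are increasing in the set of empty sites, so the Harris and van den Berg–Kesten (BK) inequalities apply [11]. A path with heights in $[a,b]$ tests only sites with heights in $(a,b]$, so events in abutting slabs are independent. Positive constants $c,C$ may change from line to line.

No path crosses a directed surface upward. Conversely, if the set wetted from $0$ has finite height in one column, it has finite height in all, and the lowest dry sites form a directed surface [5]. Hence
$$\tau(k)=P(0\to k\hat z)$$
is the probability that none of $\hat z,\dots,k\hat z$ lies on a surface, and $\rho=1-\tau(1)$.

We take $p_c\in(0,1)$ to be the half-space threshold of [5]. We use the following result of Grimmett and Holroyd [6, Theorem 2 and Sec. 6].

**(GH)** *The probability that the origin reaches height $k$ equals 1 for all $k$ if $p<p_c$, and decays exponentially in $k$ if $p>p_c$.*

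The CA of BGM repeatedly empties any site $(x,z)$ for which some neighboring column is empty at all three heights $z-1,z,z+1$. Let $\rho_{\rm CA}(p)$ be its final density. Surfaces are never eroded, so $\rho_{\rm CA}\ge\rho$. BGM state that the CA retains nothing else, but this fails for $d\ge3$.

**Proposition.** *If $d\ge3$ and $\rho(p)>0$, then $\rho_{\rm CA}(p)>\rho(p)$.*

*Proof.* Suppose that the five sites
$$(x_1,x_2,z)=(1,0,-1),\ (1,0,0),\ (0,1,0),\ (0,1,1),\ (1,1,0)$$
are empty, any further coordinates being zero. A surface through the origin would need $h(1,0)=1$ and $h(0,1)=-1$. It would then need $h(1,1)=0$, which is impossible.

By Harris's inequality, with positive probability $Q_3$ lies in the union $U$ of all surfaces. Emptying the five sites changes this probability by the factor $((1-p)/p)^5$. What remains of $U$ is stable under the CA, since any vertical triple that lost a site lies in $Q_3$ and lost at most two. So the origin survives, although it lies on no surface. ∎

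The correct test is that $v$ lies on a surface exactly when $v$ and $v-\hat z$ belong to different strongly connected components of the graph of moves.

***Critical behavior of directed surfaces—*** By Harris's inequality $\tau$ is supermultiplicative. The perpendicular correlation length is therefore well defined by
$$1/\xi_\perp=\lim_k\big(-k^{-1}\log\tau(k)\big)=\inf_k\big(-k^{-1}\log\tau(k)\big).$$

Define the width $W(L)=W_p(L)\ge1$ as the least $k$ such that $\Lambda_L\times[0,k]$ contains a path from bottom to top with probability at most $1/2$. Equivalently, it is the median thickness a slab needs in order to contain a directed surface over $\Lambda_L$. It is nondecreasing in $L$, and $\Lambda_L\times[0,jW(L)]$ is crossed upward with probability at most $2^{-j}$. The roughness exponent is
$$\alpha=\limsup_{L\to\infty}\frac{\log W_{p_c}(L)}{\log L}.$$

**Theorem 1.** *Let $d\ge2$.*

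*(a) If $p>p_c$, there are $\lambda,\lambda'>0$ with $P(0\to(x,z))\le Ce^{-\lambda z-\lambda'|x|}$ for all $(x,z)$. Moreover $\rho>0$, and almost surely there are surfaces above all planes of sufficiently small slope.*

*(b) If $p<p_c$, then for large $R$ the probability that the origin lies on a surface over $\Lambda_R$ is at most $\exp(-cR^{d-1})$. Moreover $\rho=\rho_{\rm CA}=0$, and a flat interface almost surely advances with positive velocity.*

*(c) At the threshold, $\xi_\perp(p_c)=\infty$ and $W_{p_c}(L)/\log L\to\infty$. Also $\xi_\perp(p)\to\infty$ as $p\downarrow p_c$.*

**Theorem 2.** *Let $d\ge2$. If $\alpha>0$, then $\rho(p_c)=0$ and $\rho$ is continuous at $p_c$. If in addition $cL^\alpha\le W_{p_c}(L)\le CL^\alpha$, then $\rho(p)\le C(p-p_c)^b$ for some $b>0$ and all $p>p_c$.*

***The pinned phase—*** Call $p$ *pinned* if
$$\chi_\lambda=\sum_vP(0\to v)\,e^{\lambda z(v)}$$
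is finite for some $\lambda>0$. We begin with a weighted form of Hammersley's finite-size criterion [11].

**Lemma 1.** *If $p$ is pinned, the bound of Theorem 1(a) holds in a neighborhood of $p$. If $p$ is not pinned, then for all $\lambda>0$ and all $L$,*
$$\sum_{v}P(0\to v\text{ in }Q_L)\,e^{\lambda z(v)}\ge L.\tag{1}$$

*Proof.* Let $\phi_r=\sum_{|v|=r}P(0\to v\text{ in }Q_r)e^{\lambda z(v)}$. If $\phi_r<1$, then $\phi_re^{\lambda'r}<1$ for small $\lambda'$ and all nearby $p$. Cut a self-avoiding path each time it has traveled distance $r$. The BK inequality gives
$$\sum_{x,z}P(0\to(x,z))\,e^{\lambda z+\lambda'|x|}\le C\sum_m(\phi_re^{\lambda'r})^m<\infty .$$
If $\chi_\lambda<\infty$ then $\phi_r\to0$, which proves the first claim. If $p$ is not pinned then every $\phi_r\ge1$, and summing over $r\le L$ gives (1). ∎

By Lemma 1 and (GH), **no $p\le p_c$ is pinned**. The next lemma shows that decay in the vertical direction alone is enough for pinning.

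**Lemma 2.** *If $\xi_\perp(p)<\infty$, then $p$ is pinned.*

*Proof.* Put $\lambda=1/\xi_\perp$. Reflection and Harris's inequality give $P(0\to(x,z))^2\le\tau(2z)$ for $z\ge0$. Thus for all $(x,z)$,
$$P(0\to(x,z))\le e^{-\lambda z}.\tag{2}$$
Also, for all $R$ and $H$,
$$P(0\text{ reaches height }H\text{ in }\Lambda_R\times[0,H])\le e^{-\lambda H}.\tag{3}$$
Indeed, stacking $m$ independent slabs and using (2) bounds the $m$th power of the left side by $(2mR+1)^ne^{-\lambda mH}$.

For each $\varepsilon>0$ there are $s$ and $c_\varepsilon>0$ such that, for all $j\ge0$,
$$P(0\to j\hat z\text{ in }\Lambda_s\times[0,j])\ge c_\varepsilon e^{-(\lambda+\varepsilon)j}.\tag{4}$$
To see this, choose $j_0$ and $s$ so that $0\to j_0\hat z$ in $\Lambda_s\times[-s,j_0+s]$ with probability at least $e^{-(\lambda+\varepsilon)j_0}$. Concatenate such paths using Harris's inequality, with an empty vertical run of length between $s$ and $s+j_0$ at each end. For $j<2s$ use a single empty run. We call the path in (4) a *tower*.

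Suppose that $p$ is not pinned. Apply (1) with $\mu=(1-\eta)\lambda$ in place of $\lambda$, where $\eta=1/(4d)$. Set $z_1=(2d/\lambda)\log L$ and $D=\lceil A\log L\rceil$, with $A$ a large constant. Endpoints below $-z_1$ contribute $o(1)$ as $L\to\infty$.

A path that ends at height $z\ge-z_1$ and leaves the slab $[-D,D]$ somewhere rises by at least $D-z_1$. By (2), such a rise occurs in $Q_L$ with probability at most $g=|Q_L|^2e^{-\lambda(D-z_1)}$. These paths therefore contribute at most $\min(e^{-\lambda z},g)e^{\mu z}\le g^\eta$ for each endpoint. For large $A$ their total contribution is $o(1)$.

For $z\ge-z_1$ we have $e^{\lambda z}\ge L^{-1/2}e^{\mu z}$. Hence
$$\sum_vP(0\to v\text{ in }\Lambda_L\times[-D,D])\,e^{\lambda z(v)}\ge L^{1/2}/2.$$
Take $\varepsilon=1/(16A)$ in (4). By pigeonholing, for large $L$ there are a height $z_0\in[-D,D]$ and a residue class $X\subset\Lambda_L$ modulo $2s+1$ with
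$$\sum_{x\in X}P(0\to(x,z_0)\text{ in }\Lambda_L\times[-D,D])\ge L^{1/3}e^{-\lambda z_0}.$$
Let $E_x$ be the event that $0\to(x,2D)$ in $\Lambda_{L+s}\times[0,2D]$. Precede each of these paths by a tower of height $D$, and follow it by one of height $D-z_0$. Harris's inequality gives
$$\sum_{x\in X}P(E_x)\ge c_\varepsilon^2L^{1/3}e^{-2\lambda D-3\varepsilon D}.$$

The events that a tower joins $(x,2D)$ to $(x,3D)$, for $x\in X$, are independent of each other and of the events $E_x$. Their common probability $t$ satisfies $|X|t\le1/2$ by (2), since $A$ is large. Consider the disjoint cases in which exactly one of them occurs. The origin then reaches height $3D$ in $\Lambda_{L+s}\times[0,3D]$ with probability at least
$$\frac t2\sum_{x\in X}P(E_x)\ge\frac{c_\varepsilon^3}2L^{1/3}e^{-4\varepsilon D}e^{-3\lambda D}\ge cL^{1/12}e^{-3\lambda D}.$$
This contradicts (3) for large $L$. ∎

*Proof of Theorem 1(a).* By (GH) and Lemma 2, every $p>p_c$ is pinned, so Lemma 1 gives the bound. Since $\tau(1)^k\le\tau(k)\to0$, we have $\rho>0$. Summing the bound over starting points below a cone of small slope shows that they wet a set of finite height. Its upper boundary is a surface lying above the corresponding planes. ∎

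*Proof of Theorem 1(c).* Since $p_c$ is not pinned, Lemma 2 gives $\xi_\perp(p_c)=\infty$. Restricting paths to finite boxes exhibits $1/\xi_\perp$ as an infimum of continuous functions of $p$. It is thus upper semicontinuous, and tends to zero at $p_c$.

The proof of (4) also applies with $\lambda=0$. So at $p_c$ a tower of height $\lfloor(\log L)/(2\varepsilon)\rfloor$ has probability at least $c_\varepsilon L^{-1/2}$. There are of order $L^n$ independent places for one in $\Lambda_L$, so $W(L)$ eventually exceeds this height. Finally, $\varepsilon$ is arbitrary. ∎

***Scaling theory—*** For $p\le p_c$ we now relate connections at one horizontal scale to those at a smaller scale. The first step shows that horizontal travel costs a height of order $W$.

**Lemma 3.** *There are $c_0,M>0$, depending only on $d$, with the following property. If $p\le p_c$, $s\ge1$ and $k\ge W(2s)$, then with probability at least $c_0$ the box $\Lambda_{2s}\times[0,Mk]$ contains a path whose endpoints are at horizontal distance $s$.*

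*Proof.* Fix $N$ with $3^ne^{-N}\le1/2$, and let $K=tk$ with $t$ even. Tile space by cells that are translates of $[0,s)^n\times[0,K)$. Give each site $u$ the box $u+(\Lambda_s\times[-NK,K])$. Call a cell *bad* if one of its sites reaches the top or a side of its own box from within. Let $b$ be the probability of this.

Cut a self-avoiding path from $0$ into pieces, each ending when it first hits the boundary of the box of its starting site. Record the successive starting cells. A piece ending on the bottom lowers the cell by $N$ layers, with at most $3^n$ choices for the next cell. Any other complete piece shows that its starting cell is bad. It raises the cell by at most one layer, with at most $3^n(N+2)$ choices. Distinct pieces test distinct sites, so BK gives
$$\chi_{1/K}\le C(s,K)\sum_m\big[3^ne^{-N}+3^n(N+2)\,e\,b\big]^m .$$
The left side is infinite, so $b\ge b_0$ for some $b_0(d)>0$.

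A path from the cell at the origin to the top of its box crosses $\Lambda_{2s}\times[K/2,K]$ or $\Lambda_{2s}\times[K,3K/2]$ upward. This has probability at most $2\cdot2^{-t/2}$, which is below $b_0/2$ for suitable $t=t(d)$. So a side is reached with probability at least $b_0/2$, by a path in $\Lambda_{2s}\times[-NK,2K]$. ∎

Let $4\le\ell\le L/2$. We use three kinds of event, together with their translates and their images under the symmetries of $\mathbb Z^n$.

- A *link* to $w$, of thickness $k$, is a path in $\Lambda_{3L}\times[0,k]$ from $\Lambda_\ell\times\{k\}$ to $(w+\Lambda_\ell)\times\{0\}$.
- A *ladder* to $w$, of height $k$, is a path in the same box from $\Lambda_\ell\times\{0\}$ to $(w+\Lambda_\ell)\times\{k\}$.
- An $(L,K)$-*mixer* occurs if every site of $\Lambda_L\times\{K\}$ reaches every site of $\Lambda_L\times\{0\}$ inside $\Lambda_{5L}\times[0,K]$.

Let $\sigma(L,K)$ be the probability that the mixer fails. Vertical descent is free, so $\sigma$ is nonincreasing in $K$, and $\sigma(L,tK)\le\sigma(L,K)^t$. Links can be stacked in the same way. Diagonal descent gives $\sigma(L,2nL)=0$.

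Call a link or ladder *narrow* if it meets the definition with $\ell/2$ and $2L$ in place of $\ell$ and $3L$. Its translates by vectors in $\Lambda_{\ell/2}$ are then ordinary links or ladders.

For $p\le p_c$ and $1\le s\le L/2$, there is a vector $w_s$ with first coordinate $s=|w_s|$ such that
$$P(\text{narrow link to }w_s\text{ of thickness }MW(L))\ge c(\ell/L)^{2n}.\tag{5}$$
This follows from Lemma 3 by fixing the starting column and the displacement to within $\ell/4$, which leaves $C(L/\ell)^{2n}$ cases. The same argument applied to the definition of $W$ gives $w\in\Lambda_{2L}$ with
$$P(\text{narrow ladder to }w\text{ of height }W(L)-1)\ge c(\ell/L)^{2n}.\tag{6}$$

**Lemma 4.** *Suppose that, at some density, each link to $w_s$ of thickness $k$ fails with probability at most $\varepsilon$. Then at that density*
$$\sigma\big(L,(4n+1)(K+k)\big)\le C(L/\ell)^{2n}\,[\varepsilon+\sigma(\ell,K)].$$

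*Proof.* Cover $\Lambda_L$ by $C(L/\ell)^n$ translates of $\Lambda_\ell$ with centers in $4\mathbb Z^n\cap\Lambda_L$. The sum of $w_s$ and its reflection in the first axis is $(2s,0,\dots,0)$. So any center is joined to any other by at most $4n$ symmetric images of the vectors $w_s$, without leaving $\Lambda_{3L/2}$.

Descend along this route through alternating $(\ell,K)$-mixers and links, beginning and ending with a mixer. Each intermediate mixer joins the end of one link to the start of the next. Everything stays above $\Lambda_{5L}$. A union bound over pairs of centers completes the proof. ∎

A *lift* of size $L$ and height $j\ge1$ is the event that every site of $\Lambda_L\times\{0\}$ reaches every site of $\Lambda_L\times\{j\}$, inside $\Lambda_{5L}\times[-A'j,A'j]$. We call $A'$ its *range*.

**Lemma 5.** *Let $W\ge4$, $K\le W/4$ and $K'\le AW$, with $A$ an integer, and put $m=4A+2$. A lift of size $L$, height $W$ and range $m+A$ is implied by a fixed arrangement of two $(L,K')$-mixers, $m$ ladders to $\pm w$ of height $W-1$, and $m$ $(\ell,K)$-mixers.*

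*Proof.* Begin with a large mixer. Take the ladders alternately to $w$ and $-w$, following each by a small mixer. End with the other large mixer. The net rise is at least $mW/2-2AW=W$, and any excess is removed by vertical descent. ∎

***The moving phase—*** Call $p$ *moving* if there are lifts of one fixed range whose probabilities come arbitrarily close to 1. This property is preserved when $p$ decreases. We show that every $p<p_c$ is moving.

The first tool turns small probabilities into large ones. It is a variant of the sharp-threshold arguments of [12], with averaging over translations as in [13]. For an event $E$, let $E_r$ be the union of its translates by vectors in $\Lambda_r$. Write ${\rm odds}_p(E)=P_p(E)/(1-P_p(E))$.

**Lemma 6.** *Fix a compact interval $J\subset(0,1)$. There is $c>0$ such that, for every nontrivial event $E$ that depends on finitely many sites and is increasing in the empty ones,*
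$${\rm odds}_{p-\eta}(E_r)\ge r^{c\eta}\,{\rm odds}_p(E)$$
*whenever $r\ge8$ and $[p-\eta,p]\subset J$.*

*Proof.* Talagrand's inequality [14, Theorem 1.5] states that
$${\rm Var}f\le C_J\sum_v\frac{\|\Delta_vf\|_2^2}{\log(e\|\Delta_vf\|_2/\|\Delta_vf\|_1)},$$
where $\Delta_vf$ is $f$ minus its average over the state of $v$. Let $f$ take values in $[0,1]$ and be increasing in the empty sites. Let $I_v$ be its mean increase when $v$ changes from occupied to empty. Then $\|\Delta_vf\|_2^2\le\|\Delta_vf\|_1\le I_v$. Since $t^2/\log(et/s)$ increases in $t\ge s$, we obtain
$${\rm Var}f\le C\sum_vI_v/\log(e/I_v).$$

Put $m=\lfloor\sqrt{r/2}\rfloor$, $u_s=P(E_s)$ and $\psi_s=\log{\rm odds}(E_s)$. Primes denote derivatives in the density. For $s\ge m$, let $f$ be the average of the indicators of the translates of $E_s$ by $\Lambda_m$.

Russo's formula gives $\sum_vI_v=|u_s'|$, and the averaging gives $I_v\le|u_s'|/m$. Thus ${\rm Var}f\le C|u_s'|/\log m$ if $|u_s'|\le\sqrt m$. The same bound is trivial otherwise. Since $f=1$ on $E_{s-m}$ and $f=0$ off $E_{s+m}$,
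$$u_s(1-u_s)-\tfrac14(u_{s+m}-u_{s-m})\le{\rm Var}f\le C|u_s'|/\log m.$$
If $\psi_{s+m}-\psi_{s-m}\le1/2$, then $u_{s+m}-u_{s-m}\le u_s(1-u_s)$, and hence $|\psi_s'|\ge c\log m$.

Let $\Psi=\psi_r(p-\eta)-\psi_0(p)$. If $\Psi\ge m/4$ we are done. Otherwise consider the $m$ values $s=m,3m,\dots,(2m-1)m$. At each density in $[p-\eta,p]$ their increments $\psi_{s+m}-\psi_{s-m}$ sum to at most $\Psi$, so at least half are at most $1/2$. Averaging over $s$ and integrating over the density gives $\Psi\ge c\eta\log m$. ∎

Let $K_p(L)$ be the least $K$ with $\sigma_p(L,K)\le1/L$.

**Lemma 7.** *Let $p<p'<p_c$. If $p$ is not moving, there is $\kappa\ge1$ such that $K_p(L)$ and $W_{p'}(L)$ are at most $(\log L)^\kappa$ for all large $L$.*

*Proof.* Write $K=K_p$ and $W=W_{p'}$, and let $\ell=\lceil L^{1-\gamma}\rceil$. Apply Lemma 6, with $r=\lfloor\ell/2\rfloor$, to the events (5) and (6) at $p'$. At $p$ the resulting links and ladders fail with probability at most $CL^{2n\gamma}\ell^{-c(p'-p)}$. Fix $\gamma>0$ so small that both this and $1/\ell$ are at most $L^{-(2n+2)\gamma}$ for large $L$.

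Lemma 4 then gives a mixer that fails with probability at most $L^{-\gamma}$. Stacking $\lceil1/\gamma\rceil$ copies yields
$$K(L)\le C_1[K(\ell)+W(L)].$$
Suppose that $W(L)\ge4K(\ell)$ for infinitely many $L$. At those scales $K(L)\le2C_1W(L)$. Lemma 5 and a union bound then show that $p$ is moving.

Therefore $W(L)<4K(\ell)$ for all large $L$, and $K(L)\le5C_1K(\ell)$. A bounded scale is reached after $O(\log\log L)$ iterations, which gives both bounds. ∎

If $p$ is not moving, then, a small loss of height spreads the fluid over an enormous area. Lemma 6 turns that area into a larger gain of height. Repeating this with summable decrements of the density, a device used for ordinary percolation in [12,15], gives a contradiction.

**Lemma 8.** *Every $p<p_c$ is moving.*

*Proof.* Let $\theta_p(H,L)$ be the probability that $0$ reaches height $H$ inside $Q_L$. We first claim that
$$\theta_{p-\eta}(H+H',L+L')\ge\eta\,\theta_p(H,L)\,\theta_p(H',L').\tag{7}$$
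This is a sprinkling argument in the manner of [16]. Explore the set $S$ reached from $0$ in $Q_L$. This tests only sites directly above sites of $S$. Resample those sites to obtain a medium independent of $S$.

If $S$ contains a site $u$ at height $H$, then with probability $\theta_p(H',L')$ the new medium has a path from $u$ to height $H+H'$ inside $u+Q_{L'}$. After its last visit to $S$, only its first move can be unavailable in the original medium. Now empty each site independently with probability $\eta/p$, which lowers the density to $p-\eta$. This repairs that move with probability at least $\eta$, proving (7).

Suppose that $p_0<p_c$ is not moving. Put $\delta=(p_c-p_0)/4$ and $p_i=p_0+i\delta$. Then $p_2$ is not moving either. Lemma 7, applied to $(p_0,p_1)$ and to $(p_2,p_3)$, gives for large $L$
$$W_{p_1}(L)\le(\log L)^\kappa,\qquad K_{p_2}(L)\le(\log L)^\kappa.\tag{8}$$

Let $\eta=H^{-1/(4\kappa)}$ and $r=\lceil\exp(H^{1/(2\kappa)})\rceil$. We claim that for all sufficiently large $H$, uniformly in $L$ and in $p\in[p_1+3\eta,p_2]$,
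$$\theta_p(H,L)\ge\tfrac12\quad\Longrightarrow\quad\theta_{p-3\eta}(2H,3L+5r)\ge\tfrac12.\tag{9}$$
Two applications of (7) give $\theta_{p-2\eta}(3H,3L)\ge\eta^2/8$. Since $\eta^2r^{c\eta}\to\infty$, Lemma 6 shows that at density $p-3\eta$, with probability at least $3/4$, some $u\in\Lambda_r\times\{0\}$ reaches height $3H$ inside $u+Q_{3L}$.

By (8), $K_{p_2}(r)\le H$. So an $(r,H)$-mixer occurs with probability at least $1-1/r$. When both events occur, the site $H\hat z$ reaches height $3H$ without traveling farther than $3L+5r$. This proves (9).

Take $H_i=2^iH_0$, with corresponding $\eta_i$ and $r_i$. Choose $H_0$ so large that (9) applies and $3\sum_i\eta_i\le\delta$. By (GH) there is $L_0$ with $\theta_{p_2}(H_0,L_0)\ge1/2$. With $L_{i+1}=3L_i+5r_i$, iterating (9) gives $\theta_{p_1}(H_i,L_i)\ge1/2$ for all $i$. Hence $H_i<2W_{p_1}(L_i)$.

But $L_i\le3^i(L_0+5r_i)$, so $\log L_i\le2H_i^{1/(2\kappa)}$ for large $i$. Then (8) gives $H_i<2^{\kappa+1}H_i^{1/2}$, which is false for large $i$. ∎

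*Proof of Theorem 1(b).* Take a lift of size $L$ and height $j$ supplied by Lemma 8. Call $(i,m)\in\mathbb Z^n\times\mathbb Z$ *good* if its translate by $(Li,jm)$ occurs. In that case $(Li,jm)$ reaches $(Li',j(m+1))$ in a bounded number of moves whenever $|i'-i|\le1$.

The dependence range of the good blocks is fixed, while their probability can be taken arbitrarily close to 1. They therefore dominate independent blocks of density as close to 1 as we wish [17]. By the contour estimate for oriented percolation [2], a planar array of such blocks, $N$ wide and $O(N)$ tall, is crossed upward except with probability $e^{-cN}$.

A cylinder over $\Lambda_R$ contains of order $R^{n-1}$ disjoint arrays with $N$ of order $R$. So for large $R$,
$$P\big(\Lambda_R\times[0,(3n+1)R]\text{ has no upward crossing of length}\le CR\big)\le e^{-cR^n}.\tag{10}$$
A surface over $\Lambda_R$ through the origin stays within $|z|\le nR$, and so blocks a translate of this crossing. This proves the area bound and $\rho=0$. From the top of the crossing, the fluid descends diagonally to column $0$ at height at least $R$. Positive velocity follows by the Borel–Cantelli lemma.

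It remains to treat the CA. Let $V$ be the set of sites that are eventually empty. Suppose that $Q_R\subset V$ and that $\Lambda_R\times[R,(3n+2)R]$ is crossed upward. Then $\{x\}\times[-R,z]\subset V$ for each site $(x,z)$ of the crossing, by induction along it. Indeed, for a diagonal move to column $y$, the CA rule supplies heights $-R+1,\dots,z-1$, and $(y,-R)$ lies in $Q_R$. The vertical moves are immediate.

Continuing by diagonal moves gives $\Lambda_R\times[-R,(n+2)R]\subset V$. If the mirror image of the crossing event under $z\mapsto-z$ also occurs, then $\Lambda_R\times[-(n+2)R,(n+2)R]\subset V$. The CA spreads these empty intervals sideways, shortening them by one at each end per step. Hence $Q_{2R}\subset V$.

By (10) and Harris's inequality, with positive probability $Q_{R_0}$ is initially empty and both crossing events occur for all $R=2^iR_0$, provided $R_0$ is large. Then $V=\mathbb Z^d$. This event is translation invariant, so it has probability 1. ∎

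***The critical point—*** At $p_c$ we cannot lower the density, so Lemma 6 is unavailable. Stacking independent slabs takes its place, and polynomial growth of $W$ pays for the extra thickness.

*Proof of Theorem 2.* Work at $p_c$, and let $B(L)$ be the least $K$ with $\sigma(L,K)\le1/2$. Take $R$ large, $L\ge4R$ and $\ell=\lceil L/R\rceil$. By (5), a stack of $CR^{2n}\log R$ links fails with probability at most $R^{-2n-1}$. So does a stack of $C\log R$ mixers of type $(\ell,B(\ell))$. Lemma 4 gives
$$B(L)\le C_0\log R\,\big[B(\lceil L/R\rceil)+R^{2n}W(L)\big],\tag{11}$$
where $C_0$ depends only on $d$.

Fix $0<a<\alpha$. The sequence $W(L)/L^a$ is unbounded, so it attains its running maximum at infinitely many $L$. At these record scales,
$$1\le W(\ell)\le(\ell/L)^aW(L)\qquad\text{for all }1\le\ell\le L.\tag{12}$$
Fix $R$ large enough that also $C_0(2/R)^a\log R\le1/2$. Choose an integer $A\ge\max(8nR,\,2C_0R^{2n}\log R)$. At a record scale,
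$$B(\ell)\le A(\ell/L)^aW(L)\qquad\text{for all }1\le\ell\le L.$$
For $\ell<4R$ this follows from $B(\ell)\le2n\ell$. For larger $\ell$ it follows by induction from (11) and (12).

Now take $\ell=\lceil\varepsilon L\rceil$, with $\varepsilon\le1/4$ fixed so that $A(2\varepsilon)^a\le1/4$. For large record $L$ we have $B(\ell)\le W(L)/4$ and $B(L)\le AW(L)$. The ladders (6) have probability at least $c\varepsilon^{2n}$. By Lemma 5 and Harris's inequality,
$$P\big(\text{lift of size }L\text{ and height }W(L)\big)\ge c_1>0,\tag{13}$$
where $c_1$ and the range do not depend on the record scale.

Thus $\tau(k)\ge c_1$ for arbitrarily large $k$. With positive probability, no site above the origin lies on a surface. If $\rho(p_c)$ were positive, this would contradict ergodicity under vertical shifts. So $\rho(p_c)=0$. Since $\rho=1-\tau(1)$ is an infimum of continuous functions of $p$, it is continuous at $p_c$.

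Suppose further that $cL^\alpha\le W(L)\le CL^\alpha$. Then (12) holds at every scale, with $a=\alpha$ and an extra constant factor. The same argument gives $B(L)\le CW(L)$ and (13) for all large $L$.

Put $j=W(L)$, and consider the following route from $-j\hat z$ to $j\hat z$. Descend through a $(7L,B(7L))$-mixer to the column $(7L,0,\dots,0)$. Rise through a bounded number of lifts centered on that column. Return through a $(7L,B(7L))$-mixer whose bottom is at height $j$.

By Harris's inequality this route is available with probability at least $c$, and it prevents the origin from lying on a surface. It tests only sites of $\Lambda_{35L}\times[-Cj,Cj]$, and none of $\Lambda_L\times(-j,j]$. Along a geometric sequence of scales with sufficiently large ratio, these events are therefore independent.

At $p_c$, all of them up to scale $N$ fail with probability at most $CN^{-c}$. Together they test at most $CN^{n+\alpha}$ sites. Coupling the media at $p$ and $p_c$ gives
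$$\rho(p)\le CN^{-c}+C(p-p_c)N^{n+\alpha}.$$
Taking $N$ to be a small negative power of $p-p_c$ completes the proof. ∎

Four natural thresholds thus coincide in every dimension: those for pinning of a flat interface, for zero velocity, for the existence of directed surfaces, and for survival under the CA. A first-order jump in the density of surfaces would require a critical width that grows faster than $\log L$ but more slowly than every power of $L$. Simulations of the interface in $d=3$ give a roughness exponent near $0.48$ [18], far from that regime. Proving $\alpha>0$ for $d\ge3$ remains open. So does the continuity of $\rho_{\rm CA}$, which is the quantity BGM measured and which, by the Proposition, strictly exceeds the density of surfaces above $p_c$.
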